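\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\Re{{\rm Re}\,}

\begin{document}

\title[Norm continuity and a characterization of Hilbert space]{The norm continuity problem for semigroups and a characterization of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Banach spaces on which resolvent decay along vertical lines forces a $C_0$-semigroup to be norm-continuous. We prove that a) for an arbitrary Banach space $X$, this is the case on $\ell^2(X)$ if and only if $X$ is isomorphic to a Hilbert space; b) the same characterization holds when resolvent decay is strengthened to decay of $R$-bounds, or to the Dunford-Pettis property of the associated homomorphism on $L^1(\R_+)$, which solves a problem of Chill and Tomilov; c) the criterion fails on every separable rearrangement invariant space on $[0,1]$ with nontrivial Boyd indices which is strictly smaller or strictly larger than $L^2$. All these counterexamples violate the Gearhart-Pr\"uss theorem as well. In the opposite direction, we show that d) the Gearhart-Pr\"uss theorem holds on a non-Hilbertian reflexive Banach lattice which is isomorphic to its square.
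\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of $C_0$-semigroups on Hilbert spaces is due to the fact that their regularity and their growth can be read off from the resolvent of the generator. Let $(T(t))_{t\ge0}$ be such a semigroup, with generator $A$. According to the Gearhart-Pr\"uss theorem \cite[Theorem 5.2.1]{ABHN}, it is exponentially stable as soon as the resolvent exists and is bounded on the open right half-plane $\C_+$. According to a theorem of You \cite{Yo92} (see also \cite{ElEn94}), it is immediately norm-continuous as soon as
\begin{equation}\label{decay}
\lim_{|\beta|\to\infty}\|R(\omega+i\beta,A)\|=0\quad\text{for some }\omega\in\R .
\end{equation}
The norm continuity problem, which goes back to Pazy, asks to what extent the second statement survives in Banach spaces.

Goersmeyer and Weis \cite{GoWe99} proved it for positive semigroups on $L^p$, $1<p<\infty$. M\'atrai \cite{Ma08} disproved it on a specially normed sum of finite dimensional spaces. Chill and Tomilov \cite{ChTo09} then obtained semigroups which are not even eventually norm-continuous although their resolvents decay almost logarithmically. In both constructions the space is tailored to the semigroup, so that the geometric reason for the failure remained unclear; compare \cite[Remark 4.16]{ChTo09}.

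Two ways of saving the criterion therefore stayed open. One could restrict the geometry of the space, asking for the UMD property, for type $2$, or for some other form of closeness to Hilbert space. One could also strengthen \eqref{decay}. The usual Banach space substitute for a norm condition is the corresponding condition on $R$-bounds, here
\begin{equation}\label{Rdecay}
\lim_{r\to\infty}\cR\{R(\omega+i\beta,A):|\beta|\ge r\}=0\quad\text{for some }\omega\in\R .
\end{equation}
Another strengthening was proposed in \cite[Problem 3.6]{ChTo09}, namely that the algebra homomorphism
\begin{equation}\label{hom}
L^1(\R_+)\ni g\mapsto\int_0^\infty g(t)T(t)\;dt
\end{equation}
of a bounded semigroup be a local Dunford-Pettis operator.

We show that all these attempts lead back to Hilbert space. Whenever $X$ is not isomorphic to a Hilbert space, we construct a bounded semigroup on $\ell^2(X)$ which satisfies \eqref{Rdecay}, whose homomorphism \eqref{hom} is Dunford-Pettis, and which is norm-continuous at no point (Theorem \ref{main}). No assumption is made on $X$. Thus any geometric property which is inherited by $\ell^2$-sums and which guarantees one of these criteria is shared by Hilbertian spaces only (Theorem \ref{char}). The weak orbits of our semigroups are integrable, while $\|T(t)\|$ stays away from zero. Hence we also obtain converses to the $R$-bounded form of the Gearhart-Pr\"uss theorem and to Weiss' theorem on weakly integrable semigroups \cite{We88}. A variant of the construction works on rearrangement invariant spaces comparable with $L^2$, however close to $L^2$ they may be (Theorem \ref{ri}).

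Kalton and Lancien \cite{KaLa00} showed that the maximal regularity property singles out $\ell^2$ among the spaces with an unconditional basis, and one might now expect the same from the Gearhart-Pr\"uss theorem. This is false. If $G$ is Gowers' space with an unconditional basis, then the theorem fails on $\ell^2(G)$, but we prove that it holds on $G(\ell^2)$ (Theorem \ref{gowers}).

Let us mention the closest earlier work. Under $R$-bounds on the resolvent, exponential decay is known for smooth orbits \cite{vN09}, \cite{RoVe18}, and for all orbits if the space is $K$-convex and the semigroup itself is locally $R$-bounded \cite{Ar20}. It fails for Arendt's positive semigroups on $L^p\cap L^q$ \cite[Example 5.1.11]{ABHN}. For $q=2<p<\infty$ these can be moved to $L^p$ by the isomorphisms of \cite[Section 2.f]{LT79}, so that the interest of our stability statements lies in the case of general $X$. Like \cite{Za75} and \cite{Ma08}, we use direct sums of operators resembling Jordan blocks. Their entries are Fourier multipliers which are much larger than their symbols, in the spirit of the Wiener-Pitt phenomenon and of \cite{Zf73}. We build them from sums of independent random vectors, as a vector-valued counterpart of Rosenthal's construction \cite{Ro70}.

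Section 2 contains preliminaries on operators on $L^1(\R_+)$ and on $R$-bounds. In Section 3 we reduce the construction of semigroups to that of certain commuting pairs of operators, which we call cascades. Section 4 contains the main theorem, and Section 5 its consequences for the norm continuity problem. The space $G(\ell^2)$ is treated in Section 6.

\section{Operators on $L^1(\R_+)$ and $R$-bounded sets}

All Banach spaces are complex, and \emph{Hilbertian} means isomorphic to a Hilbert space. We write $(\epsilon_i)$ for independent random signs and $(\gamma_i)$ for independent real standard Gaussian variables. The \emph{$R$-bound} $\cR(\mathcal T)$ of a set $\mathcal T$ of operators is the least $C\in[0,\infty]$ such that
$$
\E\Big\|\sum_i\epsilon_iT_iy_i\Big\|^2\le C^2\,\E\Big\|\sum_i\epsilon_iy_i\Big\|^2
$$
for all finite families $(T_i)\subset\mathcal T$ and $(y_i)$. We use the following standard facts; see \cite[Chapter 8]{HNVW}.
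\begin{itemize}
\item[(R1)] The $R$-bound is subadditive for sums and submultiplicative for products of sets, and it is unchanged by taking closures. The scalars of modulus at most $1$ have $R$-bound at most $2$.
\item[(R2)] The contractions from a space of cotype $2$ into a space of type $2$ have an $R$-bound depending only on the cotype and type constants.
\item[(R3)] Between $\ell^p$-sums, $1\le p<\infty$, the set $\{\bigoplus_jT_j:T_j\in\mathcal T_j\}$ has $R$-bound at most $C_p\sup_j\cR(\mathcal T_j)$.
\end{itemize}

An operator is \emph{Dunford-Pettis} if it sends weakly null sequences to norm null sequences. Following \cite{ChTo09}, an operator $\Phi$ on $L^1(\R_+)$ is \emph{locally Dunford-Pettis} if its restrictions to sets of finite measure are Dunford-Pettis, and \emph{Riemann-Lebesgue} if $\|\Phi(e^{-i\beta\cdot}g)\|\to0$ as $|\beta|\to\infty$ for every $g$. It is enough to test the latter property on $g(t)=e^{-t}$ \cite[Theorem 2.4]{ChTo09}, and it follows from the former \cite[Proposition 2.2]{ChTo09}. The homomorphism \eqref{hom} is Riemann-Lebesgue exactly when \eqref{decay} holds, and it is Riesz representable exactly when the semigroup is immediately norm-continuous \cite[Section 3]{ChTo09}.

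\begin{remark}
The two properties are different, which answers \cite[Problem 2.3]{ChTo09}. Define $\Phi:L^1(\R_+)\to c_0$ by $\Phi g=(\int_0^1g(t)e^{int^2}dt)_{n\ge1}$. By van der Corput's lemma, the $n$-th coordinate of $\Phi(e^{-(1+i\beta)\cdot})$ is $O(n^{-1/2})$ uniformly in $\beta$, and each coordinate tends to $0$ as $|\beta|\to\infty$. Hence $\Phi$ is Riemann-Lebesgue. However, $g_n(t)=e^{-int^2}1_{[0,1]}(t)$ is weakly null and $\|\Phi g_n\|\ge1$.
\end{remark}

\begin{definition}
A bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on $Z$ is called \emph{exceptional} if $\inf_{t\ge0}\|T(t)\|>0$ and the set of weak orbits
$$
\mathcal O:=\{\langle T(\cdot)z,z^*\rangle:\|z\|\le1,\ \|z^*\|\le1\}
$$
is a relatively compact subset of $L^1(\R_+)$.
\end{definition}

\begin{proposition}\label{exc}
Let $(T(t))_{t\ge0}$ be exceptional, with generator $A$. Then:
\begin{itemize}
\item[(a)] The resolvent is bounded on $\C_+$, and the spectral bound $s(A)$ is negative.
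\item[(b)] The homomorphism \eqref{hom} is Dunford-Pettis. In particular, \eqref{decay} holds.
\item[(c)] The semigroup is norm-continuous at no point $t_0\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\mathcal O$ is bounded by $C$ in $L^1$, then $\|R(\lambda,A)\|\le C$ on $\C_+$, and so $s(A)\le-1/C$.

Let $(g_i)$ be weakly null in $L^1(\R_+)$, and let $\varphi_i\in\mathcal O$. The $\varphi_i$ are uniformly bounded, and every subsequence has a further subsequence converging almost everywhere. As $(g_i)$ is uniformly integrable and tight, Egorov's theorem gives $\int g_i\varphi_i\to0$. This proves (b).

Norm-continuity at one point implies eventual norm-continuity. In that case $s(A)$ equals the growth bound \cite[Corollary IV.3.11]{EnNa00}, which is $0$. This contradicts (a).
\end{proof}

\section{Cascades and the associated semigroups}

The cyclic group $\Z_N$ carries its normalized counting measure, and $\int a$ and $\|a\|_q$ refer to this measure if $a\in\C^{\Z_N}$. For an isometry $\tau$ with $\tau^N=I$ and for $h\in\C^{\Z_N}$ we put
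$$
\tau_h:=\frac1N\sum_{r\in\Z_N}h(r)\tau^r .
$$

\begin{definition}
Let $K\ge2$ and $m\in\mathbb N$. A \emph{cascade of length $m$ and constant $K$} on a Banach space $Y$ consists of an integer $N\geq 1$, an isometry $\tau\in\cL(Y)$ with $\tau^N=I$, and an operator $S\in\cL(Y)$ commuting with $\tau$, such that
\begin{itemize}
\item[(C1)] $\|S^k\|\le K$ for every $k\ge1$,
\item[(C2)] $\cR\{S^k\tau_h:\|h\|_\infty\le1\}\le K2^{-k}$ for every $k\ge1$, and
\item[(C3)] there are $y\in Y$, $y^*\in Y^*$ of norm at most $1$ such that
$$
\Re\langle S^k\tau^ly,y^*\rangle\ge1/K\quad\text{for }0\le k\le m,\ |l|\le m\sqrt N .
$$
\end{itemize}
If (C2) is only required with the supremum of the operator norms in place of the $R$-bound, we speak of a \emph{weak cascade}.
\end{definition}

By (R1), conditions (C1) and (C2) hold automatically for $k=0$.

\begin{lemma}\label{block}
Given a cascade, let $B:=N(\tau-I)+S-I$. Then:
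\begin{itemize}
\item[(a)] Each $e^{tB}$, $t\ge0$, is a (countable) convex combination of the operators $S^k\tau^l$. In particular $\|e^{tB}\|\le K$.
\item[(b)] $\cR\{\int_0^\infty g(t)e^{tB}dt:g\in L^1(\R_+),\ \|g\|_\infty\le1\}\le4K$.
\item[(c)] $\|e^{tB}\|\ge1/(2K)$ for every integer $0\le t\le m/(8K^2)$.
\end{itemize}
For a weak cascade the same is true with operator norms in (b).
\end{lemma}

\begin{proof}
With the Poisson weights $p_k(t)=e^{-t}t^k/k!$ we have
\begin{equation}\label{poisson}
e^{tB}=\sum_{k,l\ge0}p_k(t)\,p_l(Nt)\,S^k\tau^l ,
\end{equation}
which gives (a).

Put $c_{k,l}=\int_0^\infty p_k(t)p_l(Nt)\,dt$. Then $\sum_lc_{k,l}z^l=(1+N(1-z))^{-k-1}$ for $|z|\le 1$. Thus $(c_{k,l})_l$ is the $(k+1)$-fold convolution of the geometric distribution $c_{0,l}=\frac1{N+1}(\frac N{N+1})^l$. The latter gives to each residue class modulo $N$ a mass at most
$$
\frac1{N+1}\Big(1-\Big(\frac N{N+1}\Big)^N\Big)^{-1}\le\frac2N ,
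$$
and this bound is preserved by convolution with a probability measure. Hence, for $g$ as in (b), integration of \eqref{poisson} yields
$$
\int_0^\infty g(t)e^{tB}\,dt=2\sum_{k\ge0}S^k\tau_{h_k}\quad\text{with }\|h_k\|_\infty\le1 .
$$
Now (b) follows from (C2).

Let $t$ be as in (c). Then $\tau^l=\tau^{l-Nt}$. By the inequalities of Markov and Chebyshev, the terms in \eqref{poisson} with $k>m$ or $|l-Nt|>m\sqrt N$ have total weight $\theta\le t/m+t/m^2\le1/(4K^2)$. By (C1) and (C3),
$$
\Re\langle e^{tB}y,y^*\rangle\ge\frac{1-\theta}K-K\theta\ge\frac1{2K}.\qedhere
$$
\end{proof}

\begin{lemma}\label{glue}
Let $(Y_n)_{n\ge1}$ be a Schauder decomposition of $Z$ with contractive projections $P_n$ onto $Y_n$. Assume that each $Y_n$ carries a weak cascade of constant $K$ and length at least $8K^24^n$, and let $B_n$ be the operator from Lemma \ref{block}. If the operators
$$
T(t):=\bigoplus_ne^{t2^nB_n},\quad t\ge0,
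$$
are uniformly bounded on $Z$, then they form an exceptional semigroup. If the weak cascades are cascades, then its generator $A$ satisfies
\begin{equation}\label{Rhalf}
\varrho(0)<\infty\ \text{ and }\ \lim_{r\to\infty}\varrho(r)=0,\quad\text{where }\varrho(r):=\cR\{R(\lambda,A):\Re\lambda\ge0,\ |\lambda|\ge r\}.
\end{equation}
\end{lemma}

\begin{proof}
Strong continuity holds on each $Y_n$, hence on $Z$. We have $\|T(2^n)\|\ge\|e^{4^nB_n}\|\ge1/(2K)$ for all $n$. Since the semigroup is bounded, $\inf_t\|T(t)\|>0$.

Let $A_n=2^nB_n$. By Lemma \ref{block} (b) and a change of variables,
\begin{equation}\label{tail}
\int_0^\infty|\langle T(t)P_nz,z^*\rangle|\,dt\le4K2^{-n}\quad\text{if }\|z\|,\|z^*\|\le1 .
\end{equation}
In particular $s(A_n)<0$. As $A_n$ is bounded, $e^{tA_n}$ is norm-continuous and decays exponentially. By the Arzel\`a-Ascoli theorem, for fixed $n$ the functions $\langle T(\cdot)P_nz,z^*\rangle$ in \eqref{tail} form a relatively compact subset of $L^1(\R_+)$. The bounds in \eqref{tail} being summable, $\mathcal O$ is relatively compact.

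For cascades, Lemma \ref{block} (b) gives $\cR\{R(\lambda,A_n):\Re\lambda\ge0\}\le4K2^{-n}$. The Neumann series and (R1) give $\cR\{R(\lambda,A_n):|\lambda|\ge r\}\le4/r$ for $r>2\|A_n\|$. Since $R(\lambda,A)=\sum_nR(\lambda,A_n)P_n$, we obtain \eqref{Rhalf} by dominated convergence.
\end{proof}

\section{Construction of cascades}

We come to the main result.

\begin{theorem}\label{main}
Let $X$ be a Banach space and $1\le p<\infty$, and assume that $\ell^p(X)$ is not Hilbertian. Then every Banach space containing a complemented copy of $\ell^p(X)$ carries an exceptional semigroup whose generator satisfies \eqref{Rhalf}.
\end{theorem}

By Lemma \ref{glue}, the task is to find arbitrarily long cascades with a fixed constant. The difficulty is that $X$ may depart from Hilbert space arbitrarily slowly, and that the subspaces which witness this need not be well complemented. We will therefore use no projections of bounded norm. Instead, we embed the functions on $\Z_N$ in such a way that sparsely supported functions can be recovered, whereas bounded functions are almost annihilated.

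In the next two statements, $(F,F^\#)$ is one of the dual pairs $(X,X^*)$, $(X^*,X)$, the exponent $p'$ is conjugate to $p$, and we assume that
\begin{equation}\label{cases}
\text{either }1<p<2\text{ and }F=\C,\quad\text{or }p=2\text{ and }F\text{ does not have cotype }2 .
\end{equation}
On $\C^{\Z_N}$ we let $\tau a=a(\cdot+1)$.

\begin{lemma}\label{sample}
There is a constant $C=C(p)$ with the following property. For every $\varepsilon>0$ and all sufficiently large $n$, and for every $N$, there exist a finite probability space $\Omega$ with a measure preserving action of $\Z_N$, and equivariant linear maps
$$
W:\C^{\Z_N}\to L^p(\Omega;F),\qquad V:\C^{\Z_N}\to L^{p'}(\Omega;F^\#),
$$
such that
\begin{itemize}
\item[(a)] $\langle Wa,Vb\rangle=\int ab$,
\item[(b)] $\|Wa\|\le C\|a\|_p$ and $\|Wa\|\le\varepsilon\|a\|_4$, and
\item[(c)] $\|Vb\|\le C\|b\|_{p'}$ whenever the support of $b$ has measure at most $1/n$.
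\end{itemize}
The threshold for $n$ does not depend on $N$.
\end{lemma}

\begin{proof}
We will choose a pair $(\xi,\xi^\#)=(\epsilon x_I,\epsilon x_I^\#)$ with values in $F\times F^\#$, where $\epsilon$ is a random sign and $I$ is an independent index taking finitely many values $i$ with probabilities $q_i>0$, such that
\begin{equation}\label{pair}
\E\langle\xi,\xi^\#\rangle=1\quad\text{and}\quad\E\|\xi^\#\|^{p'}\le2^{p'}.
\end{equation}
Let $(t_\nu,\epsilon_\nu,I_\nu)$, $1\le\nu\le n$, be independent copies of $(t,\epsilon,I)$, where $t$ is uniform on $\Z_N$ and independent of $(\epsilon,I)$. We realize them as the coordinates of a product space $\Omega$, on which $\Z_N$ acts by translating all $t_\nu$ simultaneously. Put
$$
Wa=n^{-1/p}\sum_{\nu=1}^na(t_\nu)\xi_\nu,\qquad Vb=n^{-1/p'}\sum_{\nu=1}^nb(t_\nu)\xi_\nu^\# .
$$
These maps are equivariant, and (a) holds because the mixed terms have mean zero.

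To prove (c), let $M_\nu$ be the number of $\mu\ne\nu$ with $b(t_\mu)\ne0$. By H\"older's inequality,
$$
\Big\|\sum_\nu b(t_\nu)\xi^\#_\nu\Big\|^{p'}\le\sum_\nu(1+M_\nu)^{p'-1}|b(t_\nu)|^{p'}\|\xi_\nu^\#\|^{p'} .
$$
The three factors in each term are independent, and $\E e^{M_\nu}\le(1+\frac{e-1}n)^n\le e^{e-1}$. Taking expectations gives (c).

It remains to choose the pair so that (b) holds. If $p<2$, take $\xi=\xi^\#=\epsilon$. Then
$$
\|Wa\|^p\le\frac1n\,\E\Big(\sum_\nu|a(t_\nu)|^2\Big)^{p/2}\le\min\{\|a\|_p^p,\ n^{p/2-1}\|a\|_2^p\},
$$
and (b) follows.

Let $p=2$ and $\delta=\varepsilon/8$. Cotype $2$ is equivalent to Gaussian cotype $2$ \cite[Chapter 12]{DJT}. So there are nonzero $y_1,\dots,y_s\in F$ such that $\Gamma=\sum\gamma_iy_i$ satisfies $\E\|\Gamma\|^2\le\delta^2\sum\|y_i\|^2$. Consider all symmetric, finitely valued random vectors $\zeta$ in the real span of the $y_i$ which have the same covariance as $\Gamma$, and let $\kappa$ be the supremum of $\E\|\zeta\|^2$ over this class. It is finite because the span is finite dimensional. Moreover $\kappa\ge\sum\|y_i\|^2$, as one sees by taking $\zeta=\pm\sqrt s\,y_i$ with a uniformly chosen sign and index. Pick $\xi=\epsilon x_I$ in the class with $\E\|\xi\|^2\ge\kappa/4$. After rescaling,
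$$
\E\|\xi\|^2=1,\qquad\kappa\le4,\qquad\E\Big\|\sum_i\sqrt{q_i}\,\gamma_ix_i\Big\|^2=\E\|\Gamma\|^2\le4\delta^2 .
$$
Choosing $x_i^\#$ with $\langle x_i,x_i^\#\rangle=\|x_i\|^2$ and $\|x_i^\#\|\le2\|x_i\|$, we get \eqref{pair}.

Let $a$ be real. If $\|a\|_2=1$, then $Wa$ belongs to the class just considered. Hence $\|Wa\|\le2\|a\|_2$. Next, replacing the signs $\epsilon_\nu$ by Gaussian variables and using the contraction principle, we obtain
$$
\|Wa\|^2\le\frac\pi2\,\E\Big\|\sum_i\sigma_i\sqrt{q_i}\,\gamma_ix_i\Big\|^2\le8\delta^2\,\E\max_i\sigma_i^2,\qquad\sigma_i^2:=\frac1{nq_i}\sum_{\nu:\,I_\nu=i}a(t_\nu)^2 .
$$
The variable $\sigma_i^2$ has mean $\|a\|_2^2$ and variance at most $\|a\|_4^4/(nq_i)$. Therefore
$$
\E\max_i\sigma_i^2\le\Big(1+\sum_i(nq_i)^{-1/2}\Big)\|a\|_4^2\le2\|a\|_4^2
$$
for large $n$, and $\|Wa\|\le4\delta\|a\|_4$. Separating real and imaginary parts gives (b).
\end{proof}

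\begin{proposition}\label{chain}
Assume \eqref{cases}. There is $K=K(p)$ such that, for every $m$ and some $d$, both $\ell^p_d(F)$ and $\ell^{p'}_d(F^\#)$ carry a cascade of length $m$ and constant $K$.
\end{proposition}

\begin{proof}
Put $n_0=2$. For $j=1,\dots,2m$ let $\varepsilon_j=2^{-j}/n_{j-1}$, and choose $n_j\ge n_{j-1}$ large enough for Lemma \ref{sample} with $\varepsilon=\varepsilon_j$. Then
\begin{equation}\label{gap}
\varepsilon_{j+k}\,n_j\le2^{-k}\quad\text{for }k\ge1 .
\end{equation}
Let $n=n_{2m}$, and let $N\ge(2mn)^2$ be a common multiple of the $n_j$. Lemma \ref{sample} provides $\Omega_j$, $W_j$, $V_j$. The spaces
$$
Y=\Big(\bigoplus_{j=1}^{2m}L^p(\Omega_j;F)\Big)_{\ell^p},\qquad Y^\#=\Big(\bigoplus_{j=1}^{2m}L^{p'}(\Omega_j;F^\#)\Big)_{\ell^{p'}}
$$
norm each other and are isometric to $\ell^p_d(F)$ and $\ell_d^{p'}(F^\#)$. Let $\tau$ be the isometry of $Y$ given by the action of $1\in\Z_N$.

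Define $R_j:L^p(\Omega_j;F)\to\C^{\Z_N}$ by $\int(R_jf)\,b=\langle f,V_jb\rangle$. This map is equivariant and $R_jW_j=I$. Define $S$ by $(Sf)_1=0$ and $(Sf)_{j+1}=W_{j+1}R_jf_j$. Then $S$ commutes with $\tau$, and for $k\ge1$ the only nonzero components of $S^kf$ are
$$
(S^kf)_{j+k}=W_{j+k}R_jf_j .
$$

Let $f\in L^p(\Omega_j;F)$ have norm at most $1$, and put $a=R_jf$. Let $D\subset\Z_N$ be a set of measure $1/n_j$ on which $|a|$ takes its largest values. Lemma \ref{sample} (c) and duality give $\|a1_D\|_p\le C$, and consequently $\|a1_{D^c}\|_\infty\le Cn_j$. We apply the first estimate of Lemma \ref{sample} (b) to $a1_D$ and the second one to $a1_{D^c}$. By \eqref{gap},
$$
\|W_{j+k}R_j\|\le C^2+C\varepsilon_{j+k}n_j\le C^2+C .
$$
This proves (C1). We have also seen that $\|R_jf\|_p\le2Cn_j$.

The blocks of $S^k\tau_h$ factor as
\begin{equation}\label{factor}
L^p(\Omega_j;F)\xrightarrow{\ R_j\ }L^p(\Z_N)\xrightarrow{\ \tau_h\ }L^4(\Z_N)\xrightarrow{\ W_{j+k}\ }L^p(\Omega_{j+k};F).
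\end{equation}
The norms of the outer maps have product at most $2C2^{-k}$. If $\|h\|_\infty\le1$, the middle map is a contraction from a space of cotype $2$ into a space of type $2$. Hence (C2) follows from (R2) and (R3).

Finally, let $D=\{1,\dots,N/n\}$ and
$$
y=\Big(\frac n{2m}\Big)^{1/p}(W_j1_D)_j,\qquad y^\#=\Big(\frac n{2m}\Big)^{1/p'}(V_j1_D)_j .
$$
Both vectors have norm at most $C$. For $0\le k\le m$ and $|l|\le m\sqrt N$,
$$
\langle S^k\tau^ly,y^\#\rangle=\Big(1-\frac k{2m}\Big)\Big(1-\frac{|l|n}N\Big)\ge\frac14 ,
$$
and (C3) follows.

The operator $S$ has finite rank and is built from functionals in $Y^\#$, so that $S$ and $\tau$ have transposes on $Y^\#$. Conditions (C1) and (C3) pass to the transposes. So does the proof of (C2), since the transpose of the middle map in \eqref{factor} is a contraction from $L^{4/3}(\Z_N)$ into $L^{p'}(\Z_N)$, again from cotype $2$ into type $2$.
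\end{proof}

Proposition \ref{chain} says nothing about $\ell^1$, nor about non-Hilbertian spaces which have cotype $2$ together with their duals. For these we use Riesz products. The argument for (C2) below is a known one; compare \cite{HyVe09}.

\begin{proposition}\label{riesz}
Assume either that $p=1$ and $X=\C$, or that $p=2$ and $X$ has cotype $2$ and is not $K$-convex. Then there is $K$ such that, for every $m$ and all large $N$, the space $Y=L^p(\Z_N;X)$ carries a cascade of length $m$ and constant $K$.
\end{proposition}

\begin{proof}
Let $\tau f=f(\cdot+1)$. In both cases $Y$ has cotype $2$ uniformly in $N$. Moreover, there is a real-linear map $\iota$ from the real space $L^1(\Z_N)$ into $Y$ which commutes with translations and satisfies $\frac12\|\phi\|_1\le\|\iota\phi\|\le\|\phi\|_1$. For $p=1$ take the inclusion. For $p=2$, Pisier's theorem \cite[Chapter 13]{DJT} provides a map $\iota_0$ into $X$ with these bounds, and we put $(\iota\phi)(r)=\iota_0(\phi(r+\cdot))$.

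Let $d=4^{m+4}$. For $k\ge1$ consider the probability densities
$$
\mu_k(\theta)=\prod_{i=1}^d(1+2^{1-k}\cos2\pi3^i\theta),\quad\theta\in\R/\Z .
$$
The Fourier coefficient of $\mu_k$ at $\sum\alpha_i3^i$, $\alpha_i\in\{-1,0,1\}$, is $2^{-k\sum|\alpha_i|}$, and all other coefficients vanish. We regard $\Z_N$ as a subgroup of $\R/\Z$, with $N>3^{d+2}$ so that these frequencies remain distinct. Let $S=\tau_{\mu_1-1}$. Then $S^k=\tau_{\mu_k-1}$, whence $\|S^k\|\le2$.

If $\|h\|_\infty\le1$, then $S^k\tau_h=\tau_{h'}$ with $\|h'\|_2\le2^{-k}$, by Parseval's identity. Thus (C2) follows once we bound $\cR\{\tau_h:\|h\|_2\le1\}$ independently of $N$. Given $y_1,\dots,y_s\in Y$, define $u:\ell^\infty_s\to L^2(\{\pm1\}^s;Y)$ by $uc=\sum\epsilon_ic_iy_i$. Then $\|u\|\le2\|\sum\epsilon_iy_i\|_{L^2}$. The range space has cotype $2$. So, by Maurey's theorem \cite[Theorem 11.14]{DJT}, the $2$-summing norm of $u$ is at most $C\|u\|$, with $C$ depending only on the cotype constant. By Pietsch's theorem, $\|uc\|\le C\|u\|(\sum w_i|c_i|^2)^{1/2}$ for some probability vector $(w_i)$. If $\|h_i\|_2\le1$, it follows that
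$$
\Big\|\sum_i\epsilon_i\tau_{h_i}y_i\Big\|_{L^2}\le\frac1N\sum_r\big\|u\big((h_i(r))_i\big)\big\|\le C\|u\| ,
$$
as required.

For (C3), let $\sigma(\theta)=\frac1d\sum_i\cos2\pi3^i\theta$. The cosines are uncorrelated with respect to $\mu_k\,d\theta$ and to $d\theta$. So $\sigma$ has variance at most $1/d$, and mean $2^{-k}$ or $0$, respectively. The continuous function $\psi=\min\{1,2^{m+1}|\sigma|\}$ therefore satisfies
$$
\int_0^1(\mu_k-1)\,\psi\;d\theta\ge1-\frac{2\cdot2^{m+1}}{\sqrt d}=\frac34\quad\text{for }1\le k\le m+1 .
$$
By uniform continuity, for large $N$ we have $\int_{\Z_N}\tau^l(\mu_k-1)\,\psi\ge\frac12$ for these $k$ and all $|l|\le m\sqrt N$. Let $y=\frac12\iota(\mu_1-1)$, so that $S^ky=\frac12\iota(\mu_{k+1}-1)$. The Hahn-Banach theorem gives $y^*$ with $\|y^*\|\le1$ and $\Re\langle\iota\phi,y^*\rangle=\frac12\int\phi\psi$. Then (C3) holds with lower bound $1/8$.
\end{proof}

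\begin{proof}[Proof of Theorem \ref{main}]
The conclusion is invariant under isomorphisms. It passes from a complemented subspace to the whole space if we let the semigroup act as $e^{-t}$ on a complement. Hence it suffices to treat $\ell^p(X)$, and we may take $X=\C$ if $p\ne2$.

We claim that the spaces $\ell^p_d(X)$, $d\in\mathbb N$, carry cascades of arbitrary length with a fixed constant. For $1<p<\infty$, $p\ne2$, this is Proposition \ref{chain}, applied to the smaller of $p$ and $p'$. For $p=1$ it is Proposition \ref{riesz}. Let $p=2$, so that $X$ is not Hilbertian. If $X$ or $X^*$ fails to have cotype $2$, we use Proposition \ref{chain} with $F=X$ or $F=X^*$. If both have cotype $2$, then $X$ is not $K$-convex. Indeed, otherwise $X$ would have type $2$ by duality, and would be Hilbertian by Kwapie\'n's theorem \cite[Chapters 12, 13]{DJT}. So Proposition \ref{riesz} applies, and the claim is proved.

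Write $\ell^p(X)$ as the $\ell^p$-sum of spaces $Y_n=\ell^p_{d_n}(X)$ carrying cascades of the lengths required in Lemma \ref{glue}. The direct sum of the semigroups is bounded by Lemma \ref{block} (a), and Lemma \ref{glue} completes the proof.
\end{proof}

\section{The norm continuity problem and Hilbert space}

\begin{theorem}\label{char}
Let $X$ be a Banach space, let $1\le p<\infty$, and let $Z=\ell^p(X)$ or $Z=L^p(0,1;X)$. The following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is Hilbertian.
\item[(ii)] Every $C_0$-semigroup on $Z$ satisfying \eqref{decay} is immediately norm-continuous.
\item[(iii)] Every bounded $C_0$-semigroup on $Z$ satisfying \eqref{Rdecay} is eventually norm-continuous.
\item[(iv)] Every bounded $C_0$-semigroup on $Z$ whose homomorphism \eqref{hom} is locally Dunford-Pettis is eventually norm-continuous.
\item[(v)] Every bounded $C_0$-semigroup on $Z$ whose resolvent is $R$-bounded on $\C_+$ is exponentially stable.
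\item[(vi)] Every bounded $C_0$-semigroup on $Z$ whose weak orbits are integrable is exponentially stable.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). Then (ii) is You's theorem, and (iii) and (iv) follow from it. Assertion (v) follows from the Gearhart-Pr\"uss theorem, and (vi) is proved in \cite{We88}. If (i) fails, then $\ell^p(X)$ is not Hilbertian and is complemented in $Z$. By Proposition \ref{exc}, the semigroup from Theorem \ref{main} violates each of (ii)--(vi).
\end{proof}

\begin{remark}
In particular, for every $p\in[1,\infty)\setminus\{2\}$ there is a Dunford-Pettis algebra homomorphism $L^1(\R_+)\to\cL(\ell^p)$ which is not representable. This answers \cite[Problem 3.6]{ChTo09} in the negative. The spaces $Y_n$ are finite dimensional in this case, so that the resolvent is compact, although no $T(t)$ is compact.
\end{remark}

The method does not depend on the presence of an $\ell^p$-sum. The next theorem applies, for instance, to the spaces $L^2(\log L)^\alpha$ with $\alpha\ne0$.

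\begin{theorem}\label{ri}
Let $E$ be a separable rearrangement invariant function space on $[0,1]$ with Boyd indices $1<p_E\le q_E<\infty$. Assume that $E\subset L^2$ or $L^2\subset E$, and that $E\ne L^2$. Then $E$ carries an exceptional semigroup. In particular, both You's theorem and the Gearhart-Pr\"uss theorem fail on $E$.
\end{theorem}

\begin{proof}
The space $E$ is isomorphic to $E(\ell^2)$ \cite[Proposition 2.d.4]{LT79}, so we may work there. Of the space $E$ and its K\"othe dual, let $F$ be the one contained in $L^2$, and let $F^\#$ be the other one. They norm each other. By \cite[Proposition 2.b.3]{LT79} there are $q\in[4,\infty)$ and $C\ge1$ with
$$
\|f\|_2\le C\|f\|_F,\qquad\|f\|_F\le C\|f\|_q,\qquad\|f\|_{F^\#}\le C\|f\|_2 .
$$
Since $E\ne L^2$, the last inequality cannot be reversed on simple functions. Hence we can choose inductively simple functions $\xi_j\ge0$, $j\ge1$, with $\|\xi_j\|_2=1$ such that
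\begin{equation}\label{xi}
\|\xi_{j+k}\|_{F^\#}\le4^{-k}\eta_j\quad(j,k\ge1),\qquad\text{where }\eta_j:=(2^j\|\xi_j\|_\infty^2)^{-q/4}.
\end{equation}
Let $\xi_{j\nu}$, $\nu\ge1$, be independent copies of $\xi_j$ on $[0,1]$. We claim that, for finitely supported families,
\begin{equation}\label{flat}
\Big\|\Big(\sum_{j,\nu}c_{j\nu}^2\xi_{j\nu}^2\Big)^{1/2}\Big\|_F\le2C\quad\text{if }\sum_{j,\nu}c_{j\nu}^2\le1\text{ and }0\le c_{j\nu}\le\eta_j .
\end{equation}
Indeed, $\zeta_j=\sum_\nu c_{j\nu}^2(\xi_{j\nu}^2-1)$ satisfies $\|\zeta_j\|_\infty\le\|\xi_j\|_\infty^2$ and, by independence, $\|\zeta_j\|_2\le\eta_j\|\xi_j\|_\infty^2$. Hence $\|\zeta_j\|_{q/2}\le\eta_j^{4/q}\|\xi_j\|_\infty^2=2^{-j}$. The sum under the square root thus has norm at most $2$ in $L^{q/2}$, and \eqref{flat} follows.

Given $m$, choose an integer $M\ge\max_{j\le2m}\eta_j^{-2}$, and let $\Lambda=\{1,\dots,2m\}\times\{1,\dots,M\}$. For $N>M$, define on $F(\ell^2(\Lambda))$ the commuting operators
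$$
(\tau f)_{j\nu}=e^{2\pi i\nu/N}f_{j\nu},\qquad(Sf)_{j\nu}=b_{j+1,\nu}\,\xi_{j\nu},\quad\text{where }b_{j\nu}=\int_0^1f_{j\nu}\xi_{j\nu}
$$
and $b_{j\nu}=0$ for $j>2m$. Then $(S^kf)_{j\nu}=b_{j+k,\nu}\xi_{j\nu}$ for $k\ge1$.

We first prove a strong form of (C1). Take finitely many such systems $(\Lambda_n,S_n)$ and exponents $k_n\ge1$. Let $f\in F(\ell^2(\bigsqcup_n\Lambda_n))$ have norm at most $1/C$, and let $b^n_{j\nu}$ be its coefficients. Then $\sum|b^n_{j\nu}|^2\le1$, and $\sum_n|b^n_{j\nu}|^2\le\|\xi_j\|_{F^\#}^2$ for all $j,\nu$. By \eqref{xi}, the numbers $c_{j\nu}=(\sum_n|b^n_{j+k_n,\nu}|^2)^{1/2}$ are admissible in \eqref{flat}. Therefore $\|\bigoplus_nS_n^{k_n}\|\le2C^2$. Allowing zero exponents, we get
\begin{equation}\label{strong}
\Big\|\bigoplus_nS_n^{k_n}\Big\|\le K_0:=2C^2+1\quad\text{for all }k_n\ge0 .
\end{equation}

Next, let $Q_\nu$ be the projection onto the coordinates with second index $\nu$. By \eqref{xi},
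$$
\|S^kQ_\nu\|\le\sum_j\|\xi_{j+k}\|_{F^\#}\|\xi_j\|_F\le C4^{-k}\quad(k\ge1).
$$
For unit vectors $f\in F(\ell^2(\Lambda))$ and $g\in F^\#(\ell^2(\Lambda))$, the numbers $z_\nu=\langle S^kQ_\nu f,g\rangle$ thus satisfy $|z_\nu|\le C4^{-k}$. They also satisfy $\sum|z_\nu|\le K_0$, by unconditionality. If $\|h\|_\infty\le1$, then $\tau_h=\sum\alpha_\nu Q_\nu$ with $\sum|\alpha_\nu|^2\le1$, by Bessel's inequality. Hence $\|S^k\tau_h\|\le(CK_0)^{1/2}2^{-k}$, which is the weak form of (C2).

Finally, $y=((2mM)^{-1/2}\xi_{j\nu})_{j,\nu}$ has norm at most $2C$ both in $F(\ell^2(\Lambda))$, by \eqref{flat}, and in $F^\#(\ell^2(\Lambda))$. We have
$$
\langle S^k\tau^ly,y\rangle=\Big(1-\frac k{2m}\Big)\frac1M\sum_{\nu=1}^Me^{2\pi i\nu l/N}.
$$
If $N$ is large, the real part is at least $1/4$ for $0\le k\le m$ and $|l|\le m\sqrt N$. This gives (C3).

We have obtained weak cascades of arbitrary length and fixed constant on spaces $F(\ell^2(\Lambda))$. All the estimates, including \eqref{strong}, pass to the transposed operators on $F^\#(\ell^2(\Lambda))$. So we have such weak cascades on spaces $Y_n=E(\ell^2(\Lambda_n))$, and these form a Schauder decomposition of $E(\ell^2)$ because $E$ is separable. By Lemma \ref{block} (a), each finite section of $\bigoplus_ne^{t2^nB_n}$ is a convex combination of operators $\bigoplus_nS_n^{k_n}\tau_n^{l_n}$. It has norm at most $K_0$ by \eqref{strong}. Lemma \ref{glue} applies.
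\end{proof}

\section{The Gearhart-Pr\"uss theorem on a non-Hilbertian lattice}

Let $G$ be the reflexive space constructed by Gowers \cite{Go94}. It has a normalized $1$-unconditional basis, and by its construction and \cite[Section 5.1]{GoMa97} it has the following properties, which are preserved by complexification.
\begin{itemize}
\item[(G1)] Every operator on $G$ with zero diagonal is strictly singular.
\item[(G2)] $\|\sum_{i=1}^rx_i\|\ge\sum_{i=1}^r\|x_i\|/\log_2(r+1)$ for vectors supported in successive intervals.
\end{itemize}
By (G1), the diagonal part of a strictly singular operator is strictly singular, so that its entries tend to zero.

Let $H=\ell^2$, and let $Z=G(H)$ be the space of sequences $(z_j)\subset H$ with $(\|z_j\|)\in G$. It is reflexive, has an unconditional basis, is isomorphic to $Z\oplus Z$, and contains $\ell^2$ and $G$ as complemented subspaces. By (G2) it is not Hilbertian.

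\begin{theorem}\label{gowers}
Let $(T(t))_{t\ge0}$ be a $C_0$-semigroup on $Z=G(\ell^2)$ whose resolvent exists and is bounded on $\C_+$. Then it is exponentially stable.
\end{theorem}

The proof needs two lemmas. We use twice the Paley-Wiener argument behind the classical theorem: if $u:\R_+\to\cL(H)$ is strongly measurable and exponentially bounded, and its Laplace transform extends to an analytic function bounded by $M$ on $\C_+$, then convolution with $u$ has norm at most $M$ on $L^2(\R_+;H)$.

\begin{lemma}\label{hilb}
Let $(T(t))_{t\ge0}$ be a $C_0$-semigroup on a Banach space $X$ whose resolvent exists and is bounded on $\C_+$. Suppose that $T(m)=U+ab$ for some $m>0$, where $\|U\|<1$, $b\in\cL(X,H)$ and $a\in\cL(H,X)$. Then the semigroup is exponentially stable.
\end{lemma}

\begin{proof}
Fix $x\in X$. Put $u(t)=bT(t)a$, and $v(jm+s)=U^jT(s)x$ for integers $j\ge0$ and $0\le s<m$. The function $v$ decays exponentially. Telescoping gives
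$$
T(jm+s)x=v(jm+s)+\sum_{0\le i<j}T((j-1-i)m)\,ab\,v(im+s).
$$
Let $t\ge m$. For each $s$ choose $j$ with $t-m<jm+s\le t$, apply $bT(t-jm-s)$, and integrate over $s\in[0,m)$. This yields
$$
m\,bT(t)x=\int_{t-m}^tbT(t-r)v(r)\,dr+(u*bv)(t-m).
$$
Hence $bT(\cdot)x\in L^2(\R_+;H)$. The inequality
$$
\|T(t+m)x\|\le\|U\|\,\|T(t)x\|+\|a\|\,\|bT(t)x\|
$$
now bounds the norm of $T(\cdot)x$ in $L^2(0,r;X)$ independently of $r$. Datko's theorem \cite[Theorem V.1.8]{EnNa00} finishes the proof.
\end{proof}

For $I\subset\mathbb N$ let $1_I$ be the corresponding coordinate projection on $Z=G(H)$, and put $P_n=1_{[1,n]}$, $Q_n=1_{(n,\infty)}$. For $T\in\cL(Z)$ let $D_n(T)\in\cL(H)$ be the $n$-th diagonal entry of $T$. Averaging over signs shows that $\|\sum_i1_{I_i}T1_{I_i'}\|\le\|T\|$ whenever $(I_i)$ and $(I'_i)$ are families of disjoint sets.

\begin{lemma}\label{diag}
Let $T,T'\in\cL(Z)$. Then:
\begin{itemize}
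\item[(a)] $\lim_n\|Q_nTP_k\|=0$ for every $k$.
\item[(b)] $\lim_n\|D_n(TT')-D_n(T)D_n(T')\|=0$.
\item[(c)] If $\limsup_n\|D_n(T)\|<1$, then $\|Q_nT^k\|<1$ for some $n,k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise there are $\delta>0$, unit vectors $z_i\in P_kZ$ and successive intervals $I_i$ with $\|1_{I_i}Tz_i\|\ge\delta$. As $P_kZ$ is Hilbertian,
$$
\sum_{i\le r}1_{I_i}Tz_i=\E\Big(\sum_{i\le r}\epsilon_i1_{I_i}\Big)T\Big(\sum_{i\le r}\epsilon_iz_i\Big)
$$
has norm $O(\sqrt r)$. This contradicts (G2).

For the other parts we compress operators to $G$. A sequence $u=(u_j)$ of unit vectors in $H$ defines contractions $J_u:G\to Z$, $J_ux=(x_ju_j)$, and $J_u^\dagger:Z\to G$, $J_u^\dagger z=((z_j|u_j))$. If $T$ has zero diagonal, then every $J_v^\dagger TJ_u$ is strictly singular by (G1).

(b) Subtracting the diagonal parts, we may assume that $T$ and $T'$ have zero diagonal. Suppose that $\limsup_n\|D_n(TT')\|>\delta>0$. By (a), $D_n(TP_kT')\to0$ for every $k$. So we can choose inductively $n_1<n_2<\dots$, successive intervals $I_i$, and unit vectors $u_{n_i},w_{n_i}$ with
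$$
|(D_{n_i}(T1_{I_i}T')u_{n_i}\,|\,w_{n_i})|>\delta .
$$
Complete $u$ and $w$ arbitrarily, and let $T''=\sum_i1_{I_i}T'1_{\{n_i\}}$. The operator $T''J_u$ maps the basis vectors to disjointly supported vectors. Taking for $v_j$ the direction of their $j$-th coordinate, we get $J_vJ_v^\dagger T''J_u=T''J_u$. Hence
$$
J_w^\dagger TT''J_u=(J_w^\dagger TJ_v)(J_v^\dagger T''J_u)
$$
is strictly singular. Its diagonal entries at the $n_i$ exceed $\delta$ in modulus, a contradiction.

(c) Let $\tilde Z$ be the quotient of $\ell^\infty(Z)$ by the kernel of the seminorm $(z^i)\mapsto\lim_n\sup_i\|Q_nz^i\|$. This seminorm is the quotient norm. By (a), every $T$ induces an operator $\tilde T$ on $\tilde Z$. The map $T\mapsto\tilde T$ is multiplicative, and $\|\tilde T\|\ge\lim_n\|Q_nT\|$.

If (c) fails, then $\tilde T$ has spectral radius at least $1$, and hence an approximate eigenvalue $\lambda$ with $|\lambda|\ge1$. Let $D$ be the diagonal part of $T$. Let $L$ be a bounded diagonal operator whose entries are $(\lambda-D_n(T))^{-1}$ for all large $n$. Then $U=L(T-D)$ has zero diagonal, and $\tilde U-I=\tilde L(\tilde T-\lambda)$. So $1$ is an approximate eigenvalue of $\tilde U$.

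Let $\varepsilon>0$. There is a sequence $(z^i)$ of quotient norm $1$, bounded by $2$, such that $\sup_i\|Q_{n_0}(U-I)z^i\|<\varepsilon$ for all large $n_0$. Take $r$ with $2\log_2(r+1)<\varepsilon r$. By (a), choose $n_0<n_1<\dots<n_r$ with $\|Q_{n_s}UP_{n_{s-1}}\|<\varepsilon$ for $1\le s\le r$. Then choose $i$ with $\|Q_{n_r}z^i\|>1/2$. By (G2), $\|(P_{n_s}-P_{n_{s-1}})z^i\|<\varepsilon$ for some $s$. The vector $z=Q_{n_s}z^i$ satisfies
$$
\|z\|>1/2\quad\text{and}\quad\|Q_{n_s}Uz-z\|\le(3+\|U\|)\,\varepsilon .
$$
Here $\varepsilon$ is arbitrarily small and $n_0$ arbitrarily large. Truncating and normalizing, we find successive intervals $I_i$ and unit vectors $y_i$ supported in $I_i$ with $\|1_{I_i}Uy_i-y_i\|\le4^{-i}$, $i\geq 1$. Choose $u$ so that $J_uJ_u^\dagger y_i=y_i$ for all $i$. Then $J_u^\dagger(\sum_i1_{I_i}U1_{I_i})J_u$ has zero diagonal and is bounded below on the span of the block sequence $(J_u^\dagger y_i)$. This contradicts (G1).
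\end{proof}

\begin{proof}[Proof of Theorem \ref{gowers}]
Let $M$ bound the resolvent on $\C_+$, let $M_1=\sup_{t\le1}\|T(t)\|$, and put $M_2=M_1(1+M)$. Fix $t_0>M_2^2$. Convolution with $d_n(t):=D_n(T(t))$ has norm at most $M$ on $L^2(\R_+;H)$.

Let $h_n\in H$ be unit vectors, and put $w_n=1_{[0,1]}d_n(\cdot)h_n$. By Lemma \ref{diag} (b) and dominated convergence, $d_n*w_n-d_n(\cdot)h_n\to0$ in $L^2(1,t_0;H)$. Therefore
$$
\limsup_n\|d_n(\cdot)h_n\|_{L^2(0,t_0;H)}\le M_2 .
$$
The same argument applies to the adjoints $d_n(\cdot)^*$ and any unit vectors $h_n'$. Using Lemma \ref{diag} (b) once more,
$$
t_0\,|(d_n(t_0)h_n|h'_n)|=\Big|\int_0^{t_0}(d_n(s)h_n\,|\,d_n(t_0-s)^*h'_n)\,ds\Big|+o(1)\le M_2^2+o(1).
$$
Hence $\limsup_n\|D_n(T(t_0))\|<1$. By Lemma \ref{diag} (c), $\|Q_nT(kt_0)\|<1$ for some $n$ and $k$. Since $P_nZ$ is isomorphic to $H$, Lemma \ref{hilb} applies to $T(kt_0)=Q_nT(kt_0)+P_nT(kt_0)$.
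\end{proof}

Thus assertions (v) and (vi) of Theorem \ref{char} hold on $G(\ell^2)$, and this space carries no exceptional semigroup. In Theorem \ref{main}, stability under $\ell^p$-sums can therefore not be replaced by isomorphism with the square, even for reflexive spaces with an unconditional basis. We have not been able to decide the following.

\begin{problem}
Does \eqref{decay} imply immediate norm-continuity on $G(\ell^2)$? Does Theorem \ref{ri} remain true if $E$ is not comparable with $L^2$?
\end{problem}

\end{document}
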